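# Blocking an entire energy band of a periodic substrate by deterministic stubbing

Claude

*Autonomous unpublished manuscript*

## Abstract

A tight binding chain stubbed along a Cantor sequence is known to trap electrons at a finite set of energies. We prove that a different placement of the same single level dots blocks the whole band, however weak the coupling. The largest transmission coefficient in the band is exponentially small in the number of dots, which is the fastest possible decay, and no exceptional energy survives. The dots may occupy a set of any fractal dimension in $(0,1]$. For an arbitrary stub, only the zeros of its self energy cannot be blocked. For dots with weak coupling $\lambda$, we also show that the best uniform decay rate on a window avoiding the band centre and edges is of order $\lambda^4$.

## I. Introduction

Anderson localization [1] makes a long disordered wire opaque at a typical energy, but not at every energy. States localized near the middle of the wire produce tunnelling resonances [2]. Gorodetski and Kleptsyn [3] proved that a long random chain has, with high probability, energies at which the growth of the transfer matrix over one half is undone by the other half. For a finitely valued potential that is not eventually periodic, the energy averaged transmission tends to zero [4,5], but an average does not exclude narrow peaks.

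Side coupled atoms, or stubs, offer a deterministic route to trapping. Building on Ref. [6], Mukherjee, Nandy and Chakrabarti [7] attached stubs to a periodic backbone along a Cantor sequence. They found energies at which the renormalized barriers diverge as a power of the length. Their prescription gives finitely many such energies for each geometry, and these become dense in the band only as the geometry is changed. Cantor structures also have perfectly transmitting energies that persist through all later generations [8].

A natural alternative is to join periodic sections whose gaps cover the band. Broadband optical mirrors use such cascades, or chirped stacks, with continuously adjustable layer thicknesses [9,10]. Kats [11] recently bounded their thickness from below by a sum rule. Coverings by gaps are also used to construct thin spectra [12,13]. A covering alone does not bound the transmission, since two opaque sections can form a resonant cavity.

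We show how to exclude all such resonances when the stubs are identical and only their lattice positions can be chosen. Let the backbone have band $E=2\cos k$, let $\Sigma(E)$ be the self energy of one stub, and let $T(E)$, $|E|<2$, be the transmission coefficient of a finite pattern. The single level dot of Ref. [7] has $\Sigma=\lambda^2/E$.

**Result 1.** *Let $J\subset[-2,2]$ be compact and contain no zero of $\Sigma$. There is $c>0$ such that, for all large $L$, some pattern on $L$ sites satisfies*
$$\sup_{E\in J}T(E)\le e^{-cL}.$$
*The pattern consists of a bounded number of periodic sections and bounded spacers. For the dot, with any $\lambda\neq0$, one may take $J$ to be the whole band.*

**Result 2.** *For the same $J$ and any $0<d\le1$, there is one semi-infinite pattern with the following properties. The number of stubs among its first $x$ sites is of order $x^d$. Its successive generations, which are initial segments of geometrically growing lengths $L_n$, satisfy*
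$$\sup_{E\in J}T(E)\le \exp(-cL_n^{\,d}).$$

**Result 3.** *For the dot, fix $0<k_1<k_2<\pi/2$, put $w=k_2-k_1$, and define*
$$\Phi(\lambda,L)=\max_{\text{patterns on }L\text{ sites}}\ \min_{k_1\le k\le k_2}\ \sin^2(2k)\,\ln\frac1T .$$
*For every $\varepsilon>0$, all sufficiently small $\lambda>0$, and all $L\ge L_0(\lambda)$,*
$$(1-\varepsilon)\frac{\pi-2w}{64\,w}\le\frac{\Phi(\lambda,L)}{\lambda^4L}\le\frac{\pi}{8w}.$$

We first set up the transfer matrices and show how to open gaps at prescribed energies. We then derive Results 1 and 2, discuss their limits, and finally treat weak coupling.

### The model and some preliminaries

We set the on-site potential of the backbone to zero and its hopping integral to one. A stub is a finite cluster with Hamiltonian $H_s$, coupled to one backbone site through a nonzero vector $|b\rangle$. Folding it back gives
$$\Sigma(E)=\langle b|(E-H_s)^{-1}|b\rangle,$$
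a real rational function. This includes side chains and flux threaded rings. We call a real energy *regular* if $\Sigma$ is finite and nonzero there.

Put $\chi_x=1$ on stubbed sites and $\chi_x=0$ elsewhere. The difference equation and its transfer matrices are
$$\psi_{x+1}+\psi_{x-1}=(E-\chi_x\Sigma)\psi_x,\qquad A_\chi=\begin{pmatrix}E-\chi\Sigma&-1\\1&0\end{pmatrix}.\tag{1}$$
A *word* is a product of the $A_\chi$, with the first site written on the right. Every word has determinant one, so $\|W^{-1}\|=\|W\|$ and
$$\|UVW\|\ge \frac{\|V\|}{\|U\|\,\|W\|}.\tag{2}$$
Below, $c$ and $C$ denote positive constants that may change from line to line.

Let $D=A_0-\tfrac12E\,I$. The projections onto the two plane waves are $\tfrac12(I\mp iD/\sin k)$. A pattern with word $M$ therefore has
$$\frac4T=(\operatorname{tr}M)^2+\frac{(\operatorname{tr}DM)^2}{\sin^2k}.$$
In the plane wave basis the norm of $M$ lies between $T^{-1/2}$ and $2T^{-1/2}$. The change of basis has condition number at most $2/\sin k$. Hence
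$$T\le\frac{16}{\sin^2k\,\|M\|^2},\qquad T\le\frac{4}{(\operatorname{tr}DM)^2}.\tag{3}$$
At a pole of $\Sigma$ in the band, any stub gives $T=0$, so the poles themselves need no estimate.

A word $W$ is *hyperbolic* at $E$ if $|\operatorname{tr}W(E)|>2$, that is, if its periodic repetition has a gap there. The logarithm $\gamma_W(E)$ of its spectral radius is continuous away from the poles, and is positive exactly in these gaps. The Chebyshev formula for matrix powers gives
$$e^{n\gamma_W}\le\|W^n\|\le 2n\|W\|e^{n\gamma_W}.\tag{4}$$

For comparison, suppose that each Cantor bond of Ref. [7] spans $m$ lattice spacings. The trapping energies found there for dots are the roots of $\cos mk=0$. At these energies $A_0^{2m}=-I$, and the stubs are separated by multiples of $2m$. Thus $\mathcal N$ stubs act as one stub of self energy $\mathcal N\Sigma$, and
$$T=\left[1+\frac{\mathcal N^2\Sigma^2}{4\sin^2k}\right]^{-1}.\tag{5}$$
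With $d=\ln2/\ln3$, Result 2 uses the same order of stubs. It replaces this power law at $m$ energies by exponential decay in $\mathcal N$ over the whole band.

### Opening gaps at prescribed energies

The first lemma is a form of the simultaneous proximality principle of Abels, Margulis and Soifer [14]. We include a direct proof.

**Lemma 1.** *Let $\mathcal S$ be a set of words closed under multiplication. Suppose that $A_0$ and $A_1$ are products of elements of $\mathcal S$ and their inverses. Let $E_1,\dots,E_p$ be regular energies, not necessarily distinct.*

*(a) For any nonzero real $2\times2$ matrices $C_i$, some $X\in\mathcal S$ has $\operatorname{tr}[C_iX(E_i)]\ne0$ for all $i$.*

*(b) Some element of $\mathcal S$ is hyperbolic at every $E_i$.*

*Proof.* (a) The product $\prod_i\operatorname{tr}[C_iX(E_i)]$ is a linear function of $\bigotimes_iX(E_i)$. The span of these tensor products, for $X\in\mathcal S$, is closed under multiplication. By the Cayley–Hamilton theorem it contains their inverses. If the product vanished on $\mathcal S$, it would therefore vanish on the group generated by $\mathcal S$. This group contains
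$$u=A_1A_0^{-1}=\begin{pmatrix}1&-\Sigma\\0&1\end{pmatrix},\qquad l=A_0^{-1}A_1=\begin{pmatrix}1&0\\\Sigma&1\end{pmatrix}.$$
For real exponents, $u^al^bu^{a'}$ runs over all unimodular matrices with nonzero lower left entry. Each $\operatorname{tr}[C_iu^al^bu^{a'}]$ is thus a nonzero polynomial in $(a,b,a')$. Their product cannot vanish at all integer points.

(b) It suffices to find $Y_n\in\mathcal S$ whose norms diverge at every $E_i$. Indeed, along a subsequence $Y_n(E_i)/\|Y_n(E_i)\|\to C_i\neq0$, and (a) gives an $X$ with $|\operatorname{tr}Y_nX|\to\infty$ at every $E_i$.

For one energy such a sequence exists. Otherwise the closure of $\mathcal S(E_1)$ would be a compact subsemigroup of $SL(2,\mathbb R)$, hence a group. It would then contain the unbounded powers of $u$.

For the induction step, let $U$ be hyperbolic at $E_1,\dots,E_{p-1}$ and let $V$ be hyperbolic at $E_p$. We may assume that $U$ is not hyperbolic at $E_p$. By Eqs. (2) and (4), the sequence $Y_n=U^{mn}V^n$ works for a large fixed $m$. ∎

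The next lemma keeps a whole interval inside a gap while further gaps are opened elsewhere.

**Lemma 2.** *Every regular $E_0$ lies in an open interval $G$ with the following property. For every finite set $F$ of regular energies, some word is hyperbolic throughout $G\cup F$.*

*Proof.* Choose $U$ hyperbolic at $E_0$, and let $P$ be its spectral projection onto the expanding direction there. By Lemma 1(a), there is a word $X$ such that $\operatorname{tr}PZ\ne0$ at $E_0$ for each of $Z=X,\ A_0X,\ A_1X$.

Take a closed arc of directions around the expanding direction of $U$ that excludes the contracting one. Then $U$ maps this arc into its interior. After rescaling, $U^mZU^m$ converges to $PZP=(\operatorname{tr}PZ)P\neq0$. For large $m$, all four words
$$U,\qquad U^mXU^m,\qquad U^mA_0XU^m,\qquad U^mA_1XU^m$$
therefore map the arc into its interior. They continue to do so on an interval $G\ni E_0$.

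Every product of these words has the same property, and so is hyperbolic on $G$. Moreover, $A_0$ and $A_1$ are products of the four words and their inverses. Lemma 1(b), applied to the semigroup they generate, gives a product that is also hyperbolic on $F$. ∎

### Blocking propagation over the whole band

The idea is to grade the lengths of the sections so that one section dominates at most energies. Near its gap edges, control passes to the adjacent section, and a spacer prevents the two from cancelling.

Enlarging $J$, we take it to be $[-2,2]$ with small open intervals around the zeros of $\Sigma$ removed. Remove also small open intervals around the poles, on which $|E-\Sigma|>3$, and call the remainder $J'$. We choose these intervals so small that each regular band edge has a one-sided neighbourhood in $J'$. Fix $\eta=1/100$.

*The sections.* Cover $J'$ by intervals $G_1,\dots,G_q$ from Lemma 2, and put $W_0=A_1$. Given $W_{j-1}$, let $F_{j-1}$ be the set of regular energies at which its trace equals $\pm2$. This set is finite, because the trace is a nonconstant rational function. Choose $W_j$ hyperbolic on $G_j\cup F_{j-1}$. The process ends after $q$ steps, since the intervals were fixed in advance. Write $\gamma_j=\gamma_{W_j}$.

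*The spacers.* The regular energies at which both $W_{j-1}$ and $W_j$ are hyperbolic form finitely many open intervals. On each of them the expanding projections $P_{j-1}$ and $P_j$ are analytic algebraic functions of $E$. By Lemma 1(a), choose a word $X_j$ such that $P_{j-1}X_jP_j\ne0$ at one point of each interval. The set $Z_j$ of points in these intervals at which this product vanishes is then finite.

*The stack.* For integers $K$ and $N$, put $\alpha_j=K^{q-j}$ and
$$S_N=W_0^{\alpha_0N}X_1W_1^{\alpha_1N}\cdots X_qW_q^{\alpha_qN},\qquad g(E)=\sum_{j=0}^q\alpha_j\gamma_j(E).\tag{6}$$
The covering ensures that $g$ is bounded below on $J$ by a positive constant.

**Lemma 3.** *For a suitable $K$ and all large $N$,*
$$e^{(1-5\eta)Ng}\le\|S_N\|\le e^{(1+\eta)Ng}\tag{7}$$
*throughout $J$, poles excepted. On $J'$ the upper bound also holds for $dS_N/dE$.*

*Proof.* The upper bounds on $J'$ follow from Eq. (4) and the product rule.

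For the lower bound, fix $E_0\in J'$ and let $j$ be the smallest index with $\gamma_j(E_0)>0$. For $i\le j-2$ we have $|\operatorname{tr}W_i(E_0)|<2$. Otherwise $E_0$ would belong to $F_i$, which would make $\gamma_{i+1}(E_0)>0$. If $j\ge1$, then also $E_0\notin Z_j$, because $\gamma_{j-1}(E_0)=0$.

Hence $E_0$ has a compact neighbourhood in $J'$ on which $\gamma_j>0$ and $\gamma_i=0$ for $i\le j-2$, and which avoids $Z_j$. Finitely many such neighbourhoods cover $J'$, and they do not depend on $K$. Choose $K$ so large that on each of them
$$\sum_{i>j}\alpha_i\gamma_i\le\eta\,\alpha_j\gamma_j .$$

If $j=0$, or if $\alpha_{j-1}\gamma_{j-1}\le\eta\alpha_j\gamma_j$, apply Eq. (2) with the $j$-th section as the middle factor. This gives
$$\ln\|S_N\|\ge(1-2\eta)N\alpha_j\gamma_j-O(\ln N)\ge(1-4\eta)Ng-O(\ln N).$$

The remaining energies lie in the compact subset where $\alpha_{j-1}\gamma_{j-1}\ge\eta\alpha_j\gamma_j$. There $\gamma_{j-1}$, $\gamma_j$ and $\|P_{j-1}X_jP_j\|$ are all bounded away from zero. For these two words, $W_i^n=\pm e^{n\gamma_i}[P_i+o(1)]$ uniformly. Therefore
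$$\big\|W_{j-1}^{\alpha_{j-1}N}X_jW_j^{\alpha_jN}\big\|\ge c\,e^{N(\alpha_{j-1}\gamma_{j-1}+\alpha_j\gamma_j)}.$$
Using this product as the middle factor in Eq. (2) again gives $\ln\|S_N\|\ge(1-4\eta)Ng-O(\ln N)$.

On $J\setminus J'$, the exponent $\gamma_0$ is bounded below and $\|A_\chi\|\le e^{C\gamma_0}$. All factors of $S_N$ other than the first have combined norm at most $\exp(CK^{q-1}N\gamma_0)$. Also $0\le g-K^q\gamma_0\le CK^{q-1}\gamma_0$. Here $C$ is independent of $K$. For large $K$ the first section dominates, and Eqs. (2) and (4) give Eq. (7). ∎

The factor $\sin^2k$ in Eq. (3) requires a further step at the band edges. We allow the stack to be preceded by another pattern, as this will be needed for Result 2.

**Lemma 4.** *There is a finite list of pairs of words $(Y,\tilde Y)$ such that the following holds for large $N$. Let $B$ be a word, or the identity, with $\|B\|\le e^{\eta Ng}$ on $J$ and $\|dB/dE\|\le e^{\eta Ng}$ on $J'$. For some pair in the list, the pattern*
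$$M=YS_N\tilde YB$$
*has $T(E)\le e^{-Ng(E)}$ throughout $J\cap(-2,2)$.*

*Proof.* Suppose that nonzero matrices $Q,\tilde Q$ are given at each regular band edge. By Lemma 1(a), we can first choose $Y$ with $QY\tilde Q\ne0$ at these edges, and then $\tilde Y$ with $\operatorname{tr}(QY\tilde Q\tilde Y)\ne0$. By compactness of the unit spheres, a finite list of pairs suffices to achieve
$$|\operatorname{tr}(QY\tilde Q\tilde Y)|\ge c\|Q\|\|\tilde Q\|$$
simultaneously at these edges. Take $Q=BD$ and $\tilde Q=S_N$, and note that $\|BD\|\ge\|D\|/\|B\|$. At each regular edge $E_*$ we obtain
$$|\operatorname{tr}DM(E_*)|\ge e^{0.9h},\qquad h=Ng(E_*).\tag{8}$$

Lemma 3 and Eq. (2) give
$$e^{(1-7\eta)Ng}\le\|M\|\le e^{(1+3\eta)Ng},\tag{9}$$
and the upper bound holds for $dM/dE$ on $J'$. The first inequality in Eq. (3) now proves the claim wherever $\sin^2k\ge e^{-Ng/2}$. This includes the neighbourhood of a band edge that is a pole, since $\sin^2k\ge ce^{-\gamma_0}$ there.

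By continuity of $g$, every remaining energy is within $e^{-0.4h}$ of a regular edge $E_*$. On that interval the derivative of $\operatorname{tr}DM$ is at most $e^{1.1h}$ in modulus. By Eq. (8), $|\operatorname{tr}DM|\ge\tfrac12e^{0.9h}$ throughout it. The second inequality in Eq. (3) gives $T\le16e^{-1.8h}\le e^{-Ng(E)}$. ∎

With $B=I$ the pattern has length of order $N$. Padding it with bare sites does not change $T$. This proves Result 1.

### A fractal distribution of stubs

Put $N_n=400^{\,n+n_0}$ and $b_n=\lceil N_n^{1/d}\rceil$. Starting from $M_0=I$, grow the pattern by the rule
$$M_n=Y_nS_{N_n}\tilde Y_n\,A_0^{b_n}M_{n-1}.\tag{10}$$
Each generation consists of the previous one, a bare stretch, and a larger stack.

On $[-2,2]$, the matrix $A_0^b$ and its derivative have norms at most $Cb^3$. By induction from Eq. (9), the word $B=A_0^{b_n}M_{n-1}$ has norm at most $Cb_n^3e^{2N_{n-1}g}$ on $J$. Its derivative obeys the same bound on $J'$. For large $n_0$ this is less than $e^{\eta N_ng}$, so Lemma 4 supplies $Y_n$ and $\tilde Y_n$ at every step.

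The $n$-th generation has length $L_n$ of order $N_n^{1/d}$ and contains of order $N_n$ stubs. Its transmission is at most $e^{-cN_n}$ on $J$. Since the $L_n$ grow geometrically, the stub count is of order $x^d$ at intermediate lengths as well. This proves Result 2.

### Can every energy be blocked?

At a zero of $\Sigma$ the stubs are invisible, and $T=1$ for every pattern, as noted in Ref. [7]. *This is the only obstruction.* Let $J_n$ consist of the band energies at distance at least $1/n$ from the zeros. Apply Lemma 4 on $J_n$, with $B$ the previous generation and $N$ so large that $T\le1/n$ on $J_n$. The resulting infinite pattern has $T\to0$, along its generations, at every energy with $\Sigma(E)\ne0$.

Any finite pass set $F\subset(-2,2)$ can therefore be prescribed. Take as the stub a central atom carrying one dot of level $f$ for each $f\in F$. Its self energy is
$$\Sigma=\frac{\lambda^2}{E-\sum_{f\in F}\lambda^2/(E-f)},$$
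whose zeros are exactly $F$. The chain transmits perfectly on $F$ and blocks every other energy.

The decay law cannot be improved. In the plane wave basis at a regular energy, bare sites act as isometries. Every pattern of $\mathcal N$ stubs thus has $T(E)\ge e^{-C(E)\mathcal N}$.

The restriction to complete generations is also necessary for dilute patterns. *Suppose an infinite pattern has arbitrarily long bare stretches, and let $T_j$ be the transmission of its first $j$ stubs. Then*
$$\sum_j\max_{E\in\mathcal I} T_j(E)=\infty\tag{11}$$
*for every nondegenerate compact interval $\mathcal I\subset(-2,2)$ of regular energies.* The proof is in the spirit of Last and Simon [15].

Let $r_j$ be the reflection amplitude of the first $j$ stubs. A single stub reflects with modulus bounded away from one on $\mathcal I$. The multiple reflection series therefore gives $|r_{j+1}-r_j|\le CT_j$. If the sum in Eq. (11) were finite, $r_j$ would converge uniformly on $\mathcal I$ to a function of modulus one.

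Write $E=z+1/z$, with $|z|<1$ for $\operatorname{Im}E>0$. Then $r_j=(z-m_j)/(m_j-1/z)$, where $m_j$ is the end-site Green function of the half chain carrying $j$ stubs. On the upper half disc over $\mathcal I$ we have $\operatorname{Im}m_j\le0$ and $\operatorname{Im}(1/z)\ge c$. The $r_j$ are thus uniformly bounded there, and their limit $r$ is continuous up to the interior of $\mathcal I$.

By Schwarz reflection, $r$ continues analytically across that interior. The limiting Green function $m=(z+r/z)/(1+r)$ is then meromorphic and real there, so the spectrum there is discrete. But wave packets in the long bare stretches place the whole band in the essential spectrum. This contradiction proves Eq. (11).

### Controlling the decay rate at weak coupling

We now take $\Sigma=\lambda^2/E$ and prove Result 3. The substitution $\psi_x\to(-1)^x\psi_x$ shows that $T(-E)=T(E)$.

*The upper bound.* We use a sum rule of the Case type [16]. With $x,y$ running over the $\mathcal N$ stubbed sites, the perturbation determinant is
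$$a(z)=\det\left[\delta_{xy}-\frac{\lambda^2z^{2+|x-y|}}{1-z^4}\right].$$
It is rational, analytic for $|z|<1$, and satisfies $|a(e^{ik})|^2=1/T$. Its zeros in the disc correspond to bound states, so they are real, say $\pm e^{-u_j}$ with $u_j>0$. Expanding at the origin gives
$$\ln a=-\mathcal N\lambda^2z^2-\tfrac12\mathcal N\lambda^4z^4+O(z^5).$$
Comparing the coefficients of $z^0$ and $z^4$ in the Poisson–Jensen formula yields
$$\frac2\pi\int_0^{\pi/2}\sin^2(2k)\ln\frac1T\,dk=\frac{\mathcal N\lambda^4}4-\sum_j\left(\frac{\sinh4u_j}{4}-u_j\right).\tag{12}$$
The integrand and the last sum are nonnegative, and $\mathcal N\le L$. Hence $\Phi\le\pi\lambda^4L/(8w)$.

*A chirped pattern.* For the lower bound we select one fixed pattern by a probabilistic argument. Choose $0<k_-<k_1<k_2<k_+<\pi/2$ with $w'=k_+-k_-$ close to $w$. Put
$$p_x=k_-+w'x/L,\qquad \phi_{x+1}-\phi_x=2p_x .$$
Let the $\chi_x$ be independent, with means $(1+\cos\phi_x)/2$. Write
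$$f_x=\chi_x-\tfrac12=\tfrac12\cos\phi_x+\xi_x,$$
so that $f_x^2=1/4$ and $\xi_x$ has mean zero. Define $\kappa$ and $v$ by
$$E-\frac\Sigma2=2\cos\kappa,\qquad v=\frac{\Sigma}{2\sin\kappa}=\frac{\lambda^2\,[1+O(\lambda^2)]}{2\sin2k}.$$
Setting $\psi_x=\operatorname{Re}\zeta_x$ and $\psi_{x-1}=\operatorname{Re}(e^{-i\kappa}\zeta_x)$ turns Eq. (1) into
$$\zeta_{x+1}=e^{i\kappa}\left[\zeta_x+ivf_x(\zeta_x+\bar\zeta_x)\right].\tag{13}$$
This change of coordinates alters matrix norms by a bounded factor.

Let $\delta_x=\kappa-p_x$ be the detuning. At a given energy we divide the chain into a *centre*, where $|\delta_x|\le\Lambda v$, and two *flanks*. We bound the norm of the centre from below and the norms of the flanks from above. Given a tolerance $\tau>0$, we choose $\Lambda$ large, then $\lambda$ small, then $L$ large. The symbol $O_\lambda$ allows constants that depend on $\lambda$ but not on $L$.

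*The flanks.* With $\zeta=\rho e^{i\theta}$, the Pastur–Figotin expansion [17] of Eq. (13) reads
$$\theta_{x+1}-\theta_x=\kappa+vf_x(1+\cos2\theta_x)+O(v^2),$$
$$\ln\frac{\rho_{x+1}}{\rho_x}=vf_x\sin2\theta_x+\frac{v^2}8(1+2\cos2\theta_x+\cos4\theta_x)+O(v^3).\tag{14}$$

We first estimate oscillating sums. Let $\beta_x=2a\theta_x+b\phi_x$, where $a,b$ are integers of modulus at most two, not both zero. Its increment is $\omega_x+O(v)$, with $\omega_x=2a\kappa+2bp_x$. If $\Delta_x$ is the distance from $\omega_x$ to $2\pi\mathbb Z$, then
$$e^{i\beta_x}=\frac{e^{i\beta_{x+1}}-e^{i\beta_x}}{e^{i\omega_x}-1}+O(v/\Delta_x).$$
Let $c_x$ have total variation $O_\lambda(1)$ and satisfy $|c_x|\le Cv^2/|\delta_x|$. Sum by parts where $\Delta_x\ge v$, and use the trivial bound elsewhere. Over a flank this gives
$$\Big|\sum_xc_xe^{i\beta_x}\Big|\le C\sum_x|c_x|\min(1,v/\Delta_x)+O_\lambda(1)\le\frac{Cv^2L}{\sqrt\Lambda}+O_\lambda(1).\tag{15}$$
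The last step is the Cauchy–Schwarz inequality, with
$$\sum_x|c_x|^2\le Cv^3L/\Lambda,\qquad\sum_x\min(1,v/\Delta_x)^2\le CvL .$$
The second bound holds for $b\ne0$ because $\omega_x$ is linear in $x/L$ with nonzero slope. For $b=0$ it holds because $\Delta_x$ is bounded below.

The first term in Eq. (14) equals
$$v\xi_x\sin2\theta_x+\frac v4\sum_\pm\sin\beta_x^\pm,\qquad\beta^\pm=2\theta\pm\phi .$$
For either sign, set $\omega_x=2\kappa\pm2p_x$ and
$$h_x=\frac v4\operatorname{Im}\frac{e^{i\beta_x}}{1-e^{i\omega_x}},\qquad \sigma_x=\frac{e^{i\omega_x}}{1-e^{i\omega_x}}.$$
Then $|\sigma_x|\le C/|\delta_x|$ and $\operatorname{Re}\sigma_x=-1/2$. Expanding $h_{x+1}$ gives
$$\frac v4\sin\beta_x=h_x-h_{x+1}+\frac{v^2}2f_x(1+\cos2\theta_x)\operatorname{Re}(\sigma_xe^{i\beta_x})+O\!\left(\frac{v^3}{|\delta_x|}\right)+O_\lambda(L^{-1}).$$

Now insert $f_x=\tfrac12\cos\phi_x+\xi_x$. For each sign, the cosine contributes one non-oscillating term, $(v^2/16)\operatorname{Re}\sigma_x=-v^2/32$. Its other terms are covered by Eq. (15), as are the second order oscillating terms of Eq. (14). The $h_x$ telescope, and the errors sum to $O(Lv^3\ln(1/v))+O_\lambda(1)$. The net drift per site is therefore
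$$\frac{v^2}8-\frac{v^2}{16}=\frac{v^2}{16}.$$

The terms containing $\xi_x$ form a martingale with increments $O(v)$, since $\theta_x$ depends only on earlier sites. Apply Azuma's inequality to two independent initial vectors on each flank. At a fixed energy, the flank matrices $M_\pm$ then satisfy
$$\ln\|M_-\|+\ln\|M_+\|\le v^2L\left(\tfrac1{16}+\tau\right),\tag{16}$$
except with probability at most $Ce^{-c\tau^2\lambda^4L}$.

To make this uniform, divide the energy window into intervals of length at most $1/L$. On each interval use the flanks defined by its midpoint; they satisfy $|\delta_x|\ge\Lambda v/2$, which suffices above. The entries of $E^LM_\pm$ are polynomials of degree at most $2L$, and $E^L$ varies by a bounded factor on the interval. Interpolation at $2L+1$ Chebyshev nodes bounds each flank throughout the interval, at the cost of a factor $O(\ln L)$. Thus Eq. (16), with $2\tau$ in place of $\tau$, holds on the entire window except with probability at most
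$$CL^2e^{-c\tau^2\lambda^4L}.\tag{17}$$

*The centre.* Divide the chain into blocks of $\ell=\lfloor1/\lambda\rfloor$ sites. Call a block *quiet* if
$$\Big|\sum_{x\in\text{block}}\xi_xe^{i\omega x}\Big|\le\ell^{3/4}\quad\text{for all real }\omega .$$
By Hoeffding's inequality on a grid of $\ell^2$ frequencies, a block fails to be quiet with probability at most $\nu=C\ell^2e^{-c\sqrt\ell}$. The blocks are independent, so all are quiet with probability at least $e^{-2\nu L}$. Since $\nu=o(\lambda^4)$, this exceeds the bound (17) for small $\lambda$ and large $L$. We may therefore fix a pattern in which every block is quiet and the flank estimate holds at every energy.

In the variable $y_x=\zeta_xe^{-i\phi_x/2}$, Eq. (13) becomes
$$y_{x+1}=e^{i\delta_x}\left[y_x+ivf_x(y_x+e^{-i\phi_x}\bar y_x)\right].$$
Within a block, $\phi_x$ is linear up to $O(\ell^2/L)$. The block averages of $f_x$ and $f_xe^{-i\phi_x}$ are hence $0$ and $1/4$, up to $O(\ell^{-1/4})$. As $\lambda\to0$, a block in the centre acts on $(\operatorname{Re}y,\operatorname{Im}y)$ by
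$$I+\ell v\,[\Omega(s)+o(1)],\qquad \Omega(s)=\begin{pmatrix}0&\frac14-s\\ \frac14+s&0\end{pmatrix},\qquad s=\frac{\delta_x}v .$$

Group the blocks into segments of about $R/v$ sites, where $R$ is a large constant chosen after $\Lambda$ and before $\lambda$. Each segment has matrix $e^{R\Omega(s)}+o(1)$, uniformly over the centre. Put
$$\mu(s)=\sqrt{\max(1/16-s^2,\,0)},\qquad\int\mu\,ds=\frac\pi{32},$$
and fix $s_0<1/4$ close to $1/4$.

The segments with $|s|\le s_0$ are consecutive. Their matrices have positive entries, with diagonal entries at least $e^{R\mu(s)}/3$. The norm of their product is at least the product of these numbers. Every other segment has norm at most $C\Lambda Re^{R\mu(s)}$.

There are asymptotically $v^2L/(Rw')$ segments per unit of $s$, and incomplete segments contribute $O_\lambda(1)$ to the logarithm. By Eq. (2), the matrix $M_c$ of the centre satisfies
$$\ln\|M_c\|\ge\frac{v^2L}{w'}\left[\frac\pi{32}-2\int_{|s|>s_0}\mu\,ds-\frac{C\Lambda\ln(\Lambda R)}R-o(1)\right]\ge\frac{v^2L}{w'}\left(\frac\pi{32}-\tau\right).\tag{18}$$

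Combining the flank estimate with Eqs. (2), (3) and (18), we obtain
$$\ln\frac1T\ge2v^2L\left(\frac{\pi}{32w'}-\frac1{16}-C\tau\right)$$
at every energy in the window. Substitute $v^2=[1+o(1)]\lambda^4/(4\sin^22k)$, and take $w'-w$ and $\tau$ small. This gives the lower bound in Result 3.

### Concluding remarks

One arrangement of identical single level dots can block the whole band of a periodic chain, at any nonzero coupling and even at zero density. The worst-case transmission is exponentially small in the number of dots. For other stubs, including flux threaded rings, the zeros of the self energy are the only energies that must pass. The proofs of Results 1 and 2 apply unchanged to identical on-site impurities, for which $\Sigma$ is a nonzero constant.

The constant in Result 1 comes from compactness, and we have not estimated it. Result 3 determines the optimal rate within a constant factor on windows that avoid $E=0$ and $E=\pm2$. It remains open whether a rate of order $\lambda^4$ can be attained on the full band.
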